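\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\red}{\mathrm r}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Real structures and the $KK$-classes of groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

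\begin{abstract}
Buss and Sims proved that groupoid $C^*$-algebras are isomorphic to their
opposites. We prove a converse: a separable $C^*$-algebra is $KK$-equivalent to
a groupoid $C^*$-algebra if and only if it is $KK$-equivalent to a $C^*$-algebra
with an involutive anti-automorphism. We also show that every separable
$C^*$-algebra is $KK$-equivalent to the reduced $C^*$-algebra of a Hausdorff
groupoid with a twist of order dividing three.
\end{abstract}
\maketitle

\section{Introduction}

A groupoid model lets one study a $C^*$-algebra by dynamical methods, so one
would like to know exactly which $C^*$-algebras have one. Models are known for
UCT Kirchberg algebras \cite{EP}, for all classifiable algebras if twists are
allowed \cite{Li}, and for the stably finite classifiable algebras without twists
\cite{IR}. In the other direction, Buss and Sims \cite[Theorem~2.1]{BS} showed
that the full and reduced $C^*$-algebras of a locally compact, locally Hausdorff
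groupoid with Haar system are isomorphic to their opposites. Their isomorphism
is an involution, so it defines a real structure.

We prove here that, up to $KK$-equivalence, this is the only restriction. Every
separable $C^*$-algebra with a real structure is $KK$-equivalent to the reduced
$C^*$-algebra of a second countable, locally compact Hausdorff groupoid
(Theorem~\ref{thm:main}). We assume neither nuclearity, nor exactness, nor the
universal coefficient theorem (UCT).

Earlier obstructions concern isomorphism or stable isomorphism. The theorem of
Buss and Sims excludes certain continuous-trace algebras of Phillips \cite{Ph}.
It also excludes Moradi's recent purely infinite and simple nuclear examples
\cite{M1,M2}. Buss, Garcia and Pacheco \cite{BGP1,BGP2} proved that
$\mathbb B(\ell^2)$ has no Hausdorff groupoid model, even with a twist, although
it has a real structure. Up to $KK$-equivalence, the algebras satisfying the UCT
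are commutative \cite{RS}, and so have models for a trivial reason. But there are
other $KK$-classes, even among reduced group $C^*$-algebras \cite{Sk}, and it is
for these that our result is new.

Taking opposites conjugates a twist \cite[Section~3]{BS}, so a twisted groupoid
$C^*$-algebra need not have a real structure. We find that no restriction then
remains: twists with values in the cube roots of unity produce every separable
$KK$-class (Theorem~\ref{thm:twist}).

Our groupoids are variants of those of Higson, Lafforgue and Skandalis \cite{HLS}
and of Alekseev and Finn-Sell \cite{AF}. They consist of a sequence of pair
groupoids converging to a group. As in those papers, expanders produce a
projection that vanishes in the regular representation at infinity. We cut out a
subprojection whose corner is a prescribed algebra, modulo matrix blocks. The
main difficulty is to remove the rest of the groupoid algebra, which we cannot
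compute. We add further pair groupoids until this remainder becomes the algebra
of a closed subgroupoid and the quotient map onto it splits. A mapping cone then
removes it.

Several of the tools are borrowed. Approximating representations of free groups
by finite permutation representations, and the relation of this to
measure-preserving actions, go back to \cite{LS,Ke}. We use independent random
labels as in \cite{AW}, and the edge switching of Erd\H os and Sachs \cite{ES}.
That expanders can carry large matrix algebras is an idea found in \cite{Oz}.

\section{Groupoid $C^*$-algebras and real structures}

In this section we state our results and prove their easy parts. We follow
\cite[Section~2]{BS} for groupoids and their $C^*$-algebras, and omit the Haar
system from the notation.

A \emph{real structure} on a $C^*$-algebra $A$ is a conjugate-linear
$^*$-automorphism $a\mapsto\bar a$ whose square is the identity. Equivalently,
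$a\mapsto\bar a^*$ is an involutive $^*$-anti-automorphism.

\begin{theorem}\label{thm:main}
For a separable $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is $KK$-equivalent to a separable algebra of the form $C^*(G)$ or
$C^*_\red(G)$, where $G$ is a locally compact, locally Hausdorff groupoid with
Haar system.
\item $A$ is $KK$-equivalent to a separable $C^*$-algebra with a real structure.
\item $A$ is $KK$-equivalent to $C^*_\red(G)$, where $G$ is a second countable,
locally compact Hausdorff groupoid with Haar system.
\end{enumerate}
\end{theorem}

Clearly (3) implies (1). The anti-automorphism of \cite[Theorem~2.1]{BS} sends
$f$ to $g\mapsto f(g^{-1})$. It is involutive, so (1) implies (2). We prove that
(2) implies (3) in Section~\ref{sec:groupoids}.

Let $\mu$ be a finite subgroup of the circle, and let
$\mu\times G^0\to\Sigma\to G$ be a central extension. We write
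$C^*_\red(G,\Sigma)$ for the reduced completion of the functions
$f\in C_c(\Sigma)$ with $f(z\gamma)=\bar zf(\gamma)$ for $z\in\mu$. This is the
reduced algebra of the associated Fell line bundle. For $\mu=\{1\}$ it is
$C^*_\red(G)$.

\begin{theorem}\label{thm:twist}
Every separable $C^*$-algebra is $KK$-equivalent to $C^*_\red(G,\Sigma)$ for some
second countable, locally compact Hausdorff groupoid $G$ with Haar system and some
central extension $\Sigma$ of $G$ by the cube roots of unity.
\end{theorem}

\begin{corollary}
Each of the following is $KK$-equivalent to the reduced $C^*$-algebra of an
untwisted Hausdorff groupoid:
\begin{enumerate}
\item $A\oplus A^\op$, $A\otimes_{\min}A^\op$ and $A\otimes_{\max}A^\op$, for any
separable $A$;
\item any separable full or reduced $C^*$-algebra of a locally compact, locally
Hausdorff groupoid with Haar system.
\end{enumerate}
In particular, every separable $C^*$-algebra is a direct summand, in $KK$-theory,
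of a reduced groupoid $C^*$-algebra.
\end{corollary}

\begin{proof}
In (1), exchanging the two factors is an involutive anti-automorphism. Now apply
Theorem~\ref{thm:main}.
\end{proof}

We write $SE=C_0((0,1),E)$. For a homomorphism $\alpha\colon E\to E'$, put
\[
\Cone(\alpha)=\{(x,f)\in E\oplus C_0([0,1),E'):f(0)=\alpha(x)\}.
\]
We need three standard facts about separable algebras; see \cite{CS} and
\cite[Chapter~19]{Bl}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A commuting square whose vertical maps are $KK$-equivalences
induces a $KK$-equivalence between the cones of its horizontal maps.
\item\label{C2} Suppose that $0\to I\to E\to Q\to0$ has a completely positive
contractive section. Then $I\to\Cone(E\to Q)$ and $\Cone(I\to E)\to SQ$ are
$KK$-equivalences. If $Q$ is contractible, then so is $I\to E$.
\item\label{C3} The inclusion of a full corner is a $KK$-equivalence.
\end{enumerate}

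\section{Representations of a tree group and their models}

We prove the two theorems together. For Theorem~\ref{thm:main}, put $\F=\R$ and
$\mu=\{1\}$. For Theorem~\ref{thm:twist}, put $\F=\C$ and let $\mu$ be the group
of cube roots of unity. In this section, representations are continuous
representations by surjective isometries of separable Hilbert spaces over $\F$.
Inner products are linear in the first variable.

Let $T$ be the $6$-regular tree and let $H=\Aut(T)$. Let $K$ be the stabiliser of
a vertex $o$, and let $\iota\in H$ be an involution moving $o$ to a neighbour.
Then $K$ is compact and open, and $K$ and $\iota$ generate $H$. Let $F$ be the
free group on $t,s_1,s_2,\dots$, and put
\[
L=H*_K(K\times F).
\]
With $K$ as an open subgroup, $L$ is a second countable, unimodular, locally
compact group. We give $K$ Haar measure $1$. A representation of $L$ amounts to a
representation of $H$ together with one unitary commuting with $K$ for each free
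generator. Since $K$ is open and profinite, the $K$-finite vectors in a
representation of $L$ form a dense $L$-invariant subspace.

A representation of $H$ is \emph{tempered} if it is weakly contained in the
regular representation, after complexification if $\F=\R$. We call a
representation $\pi$ of $L$ on $\Hi$ \emph{admissible} if the space $\Hi^H$ of
$H$-fixed vectors is nonzero and finite dimensional, and $H$ acts on its
orthogonal complement by a tempered representation. We then write $c(\pi)$ for the
compression of $\pi(t)$ to $\Hi^H$.

The operator $W(\pi)=\pi(1_K)\pi(\iota)\pi(1_K)$ is self-adjoint. In a tempered
representation its norm is at most $\sqrt5/3$, the norm of the simple random walk
on $T$. So for admissible $\pi$, the projection onto $\Hi^H$ is the spectral
projection of $W(\pi)$ at $1$, and the rest of the spectrum lies in
$[-\sqrt5/3,\sqrt5/3]$.

By \cite{LPS} there are finite, connected, $6$-regular graphs $Y_n$ whose girths
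tend to infinity and whose normalised adjacency operators have norm at most
$\sqrt5/3$ on the complement of the constants. Let $\Cov(Y_n)$ be the compact
space of covering maps $T\to Y_n$, on which $H$ acts on the right by composition.
It is the quotient of $H$ by a cocompact lattice. The group $K$ acts freely, and
its orbits correspond to the vertices of $Y_n$. The measure that gives each
$K$-orbit its Haar measure is $H$-invariant.

\begin{lemma}\label{lem:tempered}
The representation of $H$ on the complement of the constants in $L^2(\Cov(Y_n))$
is tempered.
\end{lemma}

\begin{proof}
By cocompactness it is a direct sum of irreducible representations. We use their
classification \cite[Chapters~II and~III]{FN}. Those without nonzero $K$-fixed
vectors are square integrable. The others are spherical, and are tempered
precisely when the eigenvalue of $W$ on the $K$-fixed vector has modulus at most
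$\sqrt5/3$. On the $K$-fixed vectors of $L^2(\Cov(Y_n))$, the operator $W$ is the
normalised adjacency operator of $Y_n$.
\end{proof}

A \emph{model} is a right $L\times\mu$-space
\[
\Omega=\Cov(Y_n)\times\{1,\dots,m\}\times\mu,
\]
on which $H$ acts on the first factor, $\mu$ acts on the last, and each free
generator acts by a $K\times\mu$-equivariant bijection. Such bijections are
continuous and preserve the measure. The copies of $\Cov(Y_n)$ are the
\emph{cells}. Put
\[
\Hi_\Omega=\{f\in L^2(\Omega,\F):f(\omega z)=zf(\omega)\text{ for }z\in\mu\},
\qquad(\sigma_\Omega(g)f)(\omega)=f(\omega g).
\]
By Lemma~\ref{lem:tempered}, $\sigma_\Omega$ is admissible, and $\Hi_\Omega^H$
consists of the functions that are constant on cells. Let $\mathcal C$ be the
space of constant functions in $\Hi_\Omega$. It is fixed by $L$. It is
one dimensional if $\F=\R$, and zero if $\F=\C$.

The next result says that models approximate every admissible representation, with
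control in norm on the $H$-fixed vectors.

\begin{proposition}\label{prop:model}
Let $\pi$ be an admissible representation on $\Hi$. Let $V\supseteq\Hi^H$ be a
finite-dimensional $K$-invariant subspace, let $Q\subseteq L$ be compact, and let
$\varepsilon>0$. There are a model $\Omega$ and an isometry
$J\colon V\to\Hi_\Omega$ with the following properties.
\begin{enumerate}
\item For $g\in Q$ and $v,w\in V$,
\[
|\langle\sigma_\Omega(g)Jv,Jw\rangle-\langle\pi(g)v,w\rangle|
\le\varepsilon\|v\|\|w\|.
\]
\item There are an orthogonal decomposition
$\Hi_\Omega^H=\mathcal C\oplus J\Hi^H\oplus\mathcal R$ and an operator $b$ on
$\mathcal R$ such that
\[
\|b\|\le\|c(\pi)\|^2\quad\text{and}\quad
\|c(\sigma_\Omega)-(1\oplus Jc(\pi)J^*\oplus b)\|\le\varepsilon.
\]
\item If $\omega\in\Omega$ and $g\in Q\setminus\{1\}$, then
$\omega g\notin\omega\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we normalise the measures on models to have mass $1$. We let $\mu$
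act on $\Hi$ by scalars. The standard Gaussian measure $\gamma$ on a
finite-dimensional Hilbert space over $\F$ is normalised by
$\int|\langle v,y\rangle|^2\dd\gamma(y)=\|v\|^2$.

\emph{Step 1: reduction to generators.}
Choose $k$ and put $\mathcal S=\{t,s_1,\dots,s_k\}$ so that $Q$ is covered by
finitely many cosets $wK$, where each $w$ is a word in
$K\cup\{\iota\}\cup\mathcal S^{\pm1}$. Choose a finite-dimensional $K$-invariant
subspace $V'$ that contains $V$, $\pi(t)\Hi^H$, and $\pi(w')V$ for every terminal
subword $w'$ of these words. Write $V'=\Hi^H\oplus V_1$, and fix $\delta>0$.

We will construct models $\Omega_n$, with representations $\sigma_n$, and
$K$-equivariant linear maps $J_n\colon V'\to\Hi_{\Omega_n}$ such that
$J_n^*J_n\to1$ and
\begin{equation}\label{eq:intertwine}
\limsup_n\|\sigma_n(g)J_nv-J_n\pi(g)v\|\le3\delta\|v\|
\end{equation}
whenever $g\in\mathcal S\cup\{\iota\}$ and $v,\pi(g)v\in V'$. The same estimate
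then holds for inverses. Telescoping along the words $w$ gives (1) for $J_n$ and
large $n$, with error $O(\delta)$. The implied constant depends only on the
lengths of the words.

\emph{Step 2: the tempered part.}
Let $\rho$ be the right regular representation of $H$ on $L^2(H,\F^N)$. For some
$N$ there is a $K$-equivariant isometry $\Theta\colon V_1\to L^2(H,\F^N)$, whose
values are locally constant and compactly supported, such that
\begin{equation}\label{eq:theta}
\|\rho(\iota)\Theta v-\Theta\pi(\iota)v\|\le\delta\|v\|
\qquad(v,\pi(\iota)v\in V_1).
\end{equation}
Indeed, weak containment gives linear maps $\Theta$ for which
$\langle\rho(g)\Theta v,\Theta w\rangle$ approximates $\langle\pi(g)v,w\rangle$
arbitrarily well, uniformly for $g\in K\cup\{\iota\}$. If $\F=\R$, we obtain them
by complexifying and then regarding $\C^N$ as $\R^{2N}$. These maps are almost
isometric and almost intertwine $K$ and $\iota$. Approximate their values by
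locally constant, compactly supported functions, average over $K$, and multiply by
$(\Theta^*\Theta)^{-1/2}$.

Put $E=\Theta V_1+\rho(\iota)\Theta V_1$. Choose an open subgroup $K_0\le K$ under
which all functions in $E$ are left invariant.

\emph{Step 3: random labels.}
Partition $\Hi^H$, up to a null set, into sets $zC_j$ for $1\le j\le m$ and
$z\in\mu$, all of equal Gaussian measure and with null boundaries. Choose the
partition so fine that each function $\langle v,\cdot\rangle$ is within
$\delta\|v\|$ in $L^2(\gamma)$ of its conditional expectation onto the partition.
To do so, cut each coordinate at many quantiles; in the complex case, cut its
modulus and its argument.

Let $\Omega_n=\Cov(Y_n)\times\{1,\dots,m\}\times\mu$. On the cell indexed by
$(j,1)$, choose two random functions, all choices being independent.
\begin{itemize}
\item The function $y$ takes values in $\Hi^H$ and is constant on $K$-orbits. Its
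value on each orbit has law $\gamma$ conditioned on $C_j$.
\item The function $\xi$ takes values in $\F^N$ and is constant on $K_0$-orbits.
Its value on each orbit is a standard Gaussian multiplied by $[K:K_0]^{1/2}$.
\end{itemize}
Extend them by $y(\omega z)=\bar zy(\omega)$ and $\xi(\omega z)=\bar z\xi(\omega)$.
For $v\in\Hi^H$ and $\varphi\in E$, define elements of $\Hi_{\Omega_n}$ by
\[
f_v(\omega)=\langle v,y(\omega)\rangle,\qquad
f_\varphi(\omega)=\int_H\langle\varphi(g),\xi(\omega g^{-1})\rangle\dd g.
\]
For $h\in H$ we have $f_{\rho(h)\varphi}(\omega)=f_\varphi(\omega h)$. Let
$\psi(\omega)\in\Hi^H\oplus E$ be the vector with
$\langle v+\varphi,\psi(\omega)\rangle=f_v(\omega)+f_\varphi(\omega)$.

When the girth of $Y_n$ is large, distinct cosets $K_0g$ in the supports of the
functions in $E$ give distinct orbits $\omega g^{-1}K_0$. So for each $\omega$, the
$E$-component of $\psi(\omega)$ is a standard Gaussian, independent of $y$.
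Averaged over $\omega$, the law of $\psi(\omega)$ is therefore the standard
Gaussian on $\Hi^H\oplus E$. Moreover, $\psi(\omega)$ depends only on the choices
made over a ball of fixed radius in $Y_n$. By Chebyshev's inequality, we can fix
the choices so that the distribution of $\psi$ on $\Omega_n$ converges weakly to
this Gaussian, and its second moments converge too. That is, it converges in the
quadratic Wasserstein metric.

Put $J_n(v_0+v_1)=f_{v_0}+f_{\Theta v_1}$ for $v_0\in\Hi^H$ and $v_1\in V_1$. This
map is $K$-equivariant, and $J_n^*J_n\to1$. The function $f_{v_0}$ is within
$\delta\|v_0\|+o(1)$ of a function that is constant on cells. Together with
\eqref{eq:theta}, this gives \eqref{eq:intertwine} for $g=\iota$.

\emph{Step 4: the free generators.}
Generators outside $\mathcal S$ will act trivially. Fix $s\in\mathcal S$, and let
$V_s=\{v\in V':\pi(s)v\in V'\}$. This subspace is $K$-invariant. Define
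$\alpha,\beta\colon\Omega_n\to V_s$ by
\[
\langle v,\alpha(\omega)\rangle=(J_nv)(\omega),\qquad
\langle v,\beta(\omega)\rangle=(J_n\pi(s)v)(\omega).
\]
Both maps are $K\times\mu$-equivariant. They descend to maps from the finite set
$Z_n=\Omega_n/(K\times\mu)$ to the metric space $V_s/(K\times\mu)$. Both
distributions converge to the standard Gaussian on $V_s$ in the Wasserstein metric.
By Birkhoff's theorem on doubly stochastic matrices, there are therefore
permutations $b_s$ of $Z_n$ such that
\begin{equation}\label{eq:match}
\frac1{|Z_n|}\sum_{x\in Z_n}d\bigl(\alpha(b_sx),\beta(x)\bigr)^2\longrightarrow0.
\end{equation}

There is some freedom in choosing $b_s$. Given $\eta>0$, partition $V_s$ into
finitely many invariant sets of positive measure and null boundary, such that each
has diameter less than $\eta$ in the quotient, except possibly one on which
$\int\|y\|^2\dd\gamma<\eta^2$. Take preimages under $\beta$, and let $\eta$
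decrease slowly to $0$ as $n\to\infty$. This divides $Z_n$ into \emph{$s$-classes},
the smallest of which has size tending to infinity. By the triangle inequality,
\eqref{eq:match} still holds if we replace $b_s$ by $b_s\tau$, for any permutations
$\tau$ that preserve the $s$-classes. We make such a replacement in Step~5.

Now lift $b_s$ to $\Omega_n$. Choose a point $\omega$ in each orbit $x$, let
$\omega s$ be a point of the orbit $b_sx$ minimising
$\|\alpha(\omega s)-\beta(\omega)\|$, and extend equivariantly. This makes
$\Omega_n$ a model. It satisfies
$\int\|\alpha(\omega s)-\beta(\omega)\|^2\dd\omega\to0$, which gives
\eqref{eq:intertwine} for $g=s$.

\emph{Step 5: removing short cycles.}
The set $Z_n$ is the vertex set of $m$ copies of $Y_n$. Add an edge $x\to b_sx$ for
each $x\in Z_n$ and $s\in\mathcal S$. The resulting multigraph has degree
$6+2|\mathcal S|$. An element $g\in Q\setminus K$ is an alternating product of
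elements of $H\setminus K$ and of $(K\times F)\setminus K$. So it determines a
non-backtracking path of positive length from the orbit of $\omega$ to that of
$\omega g$. The length is at most some $R$ depending only on $Q$. Since
$K\times\mu$ acts freely, (3) holds if the multigraph has no cycles of length at
most $R$. Here loops and double edges count as cycles.

Among the choices allowed in Step~4, minimise lexicographically the numbers of
cycles of lengths $1,\dots,R$. Suppose that a shortest cycle has length
$\ell\le R$. For large $n$ it does not lie in a copy of $Y_n$, so it contains an
edge $x\to x'=b_sx$. For large $n$ there is also a vertex $u$ in the $s$-class of
$x$ at distance more than $R+2$ from $x$. Put $u'=b_su$, and replace the edges
$x\to x'$ and $u\to u'$ by $x\to u'$ and $u\to x'$. This destroys our cycle.

No old path of length at most $R$ joins $\{x,x'\}$ to $\{u,u'\}$. So a new cycle of
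length at most $R$ uses both new edges, and contains a path from $x'$ to $x$ that
avoids the old edge $x\to x'$. That path has length at least $\ell-1$, so the new
cycle is longer than $\ell$. This contradicts minimality, and proves (3).

\emph{Step 6: the $H$-fixed vectors.}
Put $c=c(\pi)$. Composition with $y$ identifies $\Hi_{\Omega_n}^H$ isometrically
with a space $\mathcal E\subseteq L^2(\gamma)$ that is independent of $n$. It
consists of the step functions $f$ for our partition that satisfy
$f(\bar zy)=zf(y)$ for $z\in\mu$.

Since $\Hi^H\subseteq V_t$, Step~4 shows that the joint distribution of
$(y(\omega t),y(\omega))$ converges to that of a Gaussian pair $(y',y)$ with
\[
\mathbb E\bigl(\langle v,y'\rangle\overline{\langle w,y\rangle}\bigr)
=\langle\pi(t)v,w\rangle=\langle cv,w\rangle.
\]
The sets of the partition have null boundaries and $\mathcal E$ is finite
dimensional. So $c(\sigma_n)$ converges in norm to the compression to $\mathcal E$
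of the operator $\Gamma$ defined by
$\langle\Gamma f,f'\rangle=\mathbb E(f(y')\overline{f'(y)})$.

The operator $\Gamma$ is the second quantisation of $c$. It preserves each Wiener
chaos and has norm at most $\|c\|^j$ on the $j$th; see \cite[Chapter~IV]{Ja}. Among
the functions with $f(\bar zy)=zf(y)$, the zeroth chaos is $\mathcal C$. The first
chaos consists of the functions $\langle v,\cdot\rangle$, and $\Gamma$ acts on it
as $c$.

Project the first chaos onto $\mathcal E$, and normalise by polar decomposition.
We obtain an isometry $J_0\colon\Hi^H\to\mathcal E\ominus\mathcal C$ within
$O(\delta)$ of $v\mapsto\langle v,\cdot\rangle$. Hence
\[
\Gamma J_0=J_0c+O(\delta)\quad\text{and}\quad\Gamma^*J_0=J_0c^*+O(\delta).
\]
The space $\mathcal R=\mathcal E\ominus(\mathcal C\oplus J_0\Hi^H)$ is exactly
orthogonal to the zeroth and first chaos. So the compression $b$ of $\Gamma$ to
$\mathcal R$ satisfies $\|b\|\le\|c\|^2$. This gives (2), with error $O(\delta)$.

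Finally, for large $n$, the map $J_0$ is within $O(\delta)$ of $J_n|_{\Hi^H}$. So
it extends to an isometry $J$ on $V'$ within $O(\delta)$ of $J_n$. Take $\delta$
small and then $n$ large, and restrict $J$ to $V$.
\end{proof}

\section{Groupoids of models and their $C^*$-algebras}\label{sec:groupoids}

We now assemble models into a groupoid. When forming $C^*$-algebras, we complexify
real representations without changing the notation.

Let $(\Omega_i)_{i\in I}$ be a countably infinite family of models. We assume that,
for each compact $Q\subseteq L$, all but finitely many of them satisfy
Proposition~\ref{prop:model}(3). Write $\sigma_i$ and $\Hi_i$ for their
representations and Hilbert spaces, and put $\Comp_i=\Comp(\Hi_i)$. Let
$\sigma_\infty$ be the regular representation of $L$, and put
$\sigma=\sigma_\infty\oplus\bigoplus_i\sigma_i$.

\begin{lemma}\label{lem:groupoid}
There are a second countable, locally compact Hausdorff groupoid $G$ with Haar
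system and a central extension $\Sigma$ of $G$ by $\mu$ with the following
properties. The unit space $X$ is the one-point compactification of
$\bigsqcup_i\Omega_i/\mu$. The orbits are $\{\infty\}$ and the sets $\Omega_i/\mu$,
with regular representations $\sigma_\infty$ and $\sigma_i$ on $C^*(L)$, and
\[
C^*_\red(G,\Sigma)=\sigma(C^*(L))+\bigoplus_{i\in I}\Comp_i.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the quotient of the pair groupoid $\Omega_i\times\Omega_i$ by the
diagonal action of $\mu$. Put $\Sigma=(L\times\mu)\sqcup\bigsqcup_i\Sigma_i$, where
the group $L\times\mu$ has unit $\infty$. Define
$\Phi\colon X\times L\times\mu\to\Sigma$ by
\[
\Phi([\omega],g,z)=[\omega,\omega gz],\qquad\Phi(\infty,g,z)=(g,z).
\]
Declare each $\Sigma_i$ open, with its usual topology. Take the images of the open
neighbourhoods of $(\infty,g,z)$ as a neighbourhood base at $(g,z)$.

The action of $K\times\mu$ on a model is free and has open orbits. So $\Phi$ is
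continuous and open, and is injective on each compact open set
$X\times gK\times\mu$. Thus $\Sigma$ is second countable and locally compact. For
distinct $g,g'\in L$, choose disjoint compact neighbourhoods $U$ and $U'$. Our
assumption, applied to $Q=U(U')^{-1}$, shows that the images of
$X\times U\times\mu$ and $X\times U'\times\mu$ meet in only finitely many of the
clopen sets $\Sigma_i$. It follows that $\Sigma$ is Hausdorff. The groupoid
operations are continuous because $\Phi$ is an open homomorphism from the
transformation groupoid $X\rtimes(L\times\mu)$.

Put $G=\Sigma/\mu$. Its range fibres are $L$ and the spaces $\Omega_i/\mu$. Give
them the invariant measures for which $K$, and each $K$-orbit, has mass $1$. In
each chart $X\times gK$ these are Haar measure on $gK$, so they form a continuous
Haar system.

For $f\in C(gK)$, consider the function $\Phi(x,h,z)\mapsto\bar zf(h)$ on the
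corresponding chart. In the regular representation at $\infty$ it acts as
$\sigma_\infty(f)$, and at a point of $\Omega_i/\mu$ it acts as $\sigma_i(f)$. The
functions supported on $\Sigma_i$ give a dense subalgebra of $\Comp_i$. Since
$C(X)=\C1+\bigoplus_iC(\Omega_i/\mu)$, these two kinds of functions together span a
dense subspace of $C^*_\red(G,\Sigma)$.
\end{proof}

Fix a separable $C^*$-algebra $A$, with a real structure if $\F=\R$. We choose three
families of models. The first encodes $A$. The second serves to remove an adjoined
unit. The third produces the splitting described in the introduction.

Let $P$ be the unitisation of $M_3(SA)$, with canonical character $\chi$. If
$\F=\R$, give $P$ the entrywise, pointwise real structure, and call its fixed
points real. If $\F=\C$, call every element real. The real skew-adjoint elements
generate $M_3(SA)$, because
\[
(xe_{ij}-x^*e_{ji})(ye_{jk}-y^*e_{kj})=xye_{ik}
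\]
for distinct $i,j,k$. Exponentiating a dense sequence of such elements of norm less
than $1$ gives real unitaries $u_1,u_2,\dots$ that generate $P$ and satisfy
$\chi(u_j)=1$.

By Voiculescu's theorem \cite{Vo}, $P$ is quasidiagonal. So there is a sequence of
unital completely positive maps $\phi_n\colon P\to M_{d_n}(\C)$, indexed by a set
$I_1$, that is asymptotically multiplicative and asymptotically isometric. We may
assume that $\phi_n$ maps real elements into $M_{d_n}(\F)$. Indeed, if $\F=\R$,
replace $\phi_n$ by $x\mapsto\phi_n(x)\oplus\overline{\phi_n(\bar x)}$ and change
basis. Let $I_0$ be a second countably infinite set, and put $d_n=1$ and
$\phi_n=\chi$ for $n\in I_0$. Identify $I_0\sqcup I_1$ with $\N$, and put
\[
D=\{(\phi_n(x))_{n\in\N}:x\in P\}+\bigoplus_{n\in\N}M_{d_n}(\C).
\]

Define a representation $\theta_n$ of $L$ on $\F^{d_n}$ as follows. The group $H$
and the generator $t$ act trivially, and $\theta_n(s_j)$ is a unitary part of
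$\phi_n(u_j)$ in $M_{d_n}(\F)$. Then $\|\theta_n(s_j)-\phi_n(u_j)\|\to0$ for each
$j$. So, modulo $\bigoplus_nM_{d_n}(\C)$, the sequences $(\theta_n(g))_n$ for
$g\in L$ span a dense subspace of $D$.

Define a representation $\pi_*$ of $L$ on $\F\zeta\oplus L^2(H,\F)$, where $\zeta$
is a unit vector. The group $H$ fixes $\zeta$ and acts regularly on the second
summand. The $s_j$ act trivially. The generator $t$ rotates the plane spanned by
$\zeta$ and $1_K$ so that $\langle\pi_*(t)\zeta,\zeta\rangle=1/4$, and fixes the
orthogonal complement of this plane. This commutes with $K$, which fixes the plane
pointwise.

The representation $\pi_n=\theta_n\otimes\pi_*$ is admissible. Its space of
$H$-fixed vectors is $\F^{d_n}\otimes\zeta$, and $c(\pi_n)=1/4$. Fix compact open
sets $Q_1\subseteq Q_2\subseteq\cdots$ with union $L$. Fix also
$\varepsilon_n\to0$, all smaller than an absolute constant that makes the numerical
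estimates below valid. Apply Proposition~\ref{prop:model} to $\pi_n$, with
$V=\F^{d_n}\otimes\zeta$, $Q=Q_n$ and $\varepsilon=\varepsilon_n$. We obtain models
$\Omega_n$ and isometries $J_n$ such that
\begin{equation}\label{eq:c}
c(\sigma_n)=1\oplus\tfrac14\oplus b_n+O(\varepsilon_n),
\qquad\|b_n\|\le\tfrac1{16}.
\end{equation}
So the spectrum of $\re c(\sigma_n)$ lies in
\[
\Lambda=[-1,\tfrac18]\cup[\tfrac15,\tfrac3{10}]\cup\{1\}.
\]
Its spectral projection $e_n$ for $[\frac15,\frac3{10}]$ has rank $d_n$, is
orthogonal to $\mathcal C$, and satisfies $\|e_n-J_nJ_n^*\|=O(\varepsilon_n)$.

The range of $e_n$ is fixed by $K$. We can therefore define a new representation
$\sigma_n'$ on $\Hi_n$ by
\[
\sigma_n'(t)=\sigma_n(t)(1-2e_n),
\]
leaving $H$ and the $s_j$ unchanged. It fixes $\mathcal C$, and its restriction
$\pi_n'$ to $\mathcal C^\perp$ is admissible. By \eqref{eq:c}, we have
$c(\pi_n')=(-\frac14)\oplus b_n+O(\varepsilon_n)$. Hence
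\[
\|c(\pi_n')\|\le\tfrac3{10}\quad\text{and}\quad\re c(\pi_n')\le\tfrac1{10}.
\]

For $l\in\N$, apply Proposition~\ref{prop:model} to $\pi_n'$, with $Q=Q_{n+l}$ and
$\varepsilon=\varepsilon_l$. Choose the subspaces $V$ to increase with $l$ and to
have dense union. This gives our third family of models, $\Omega_{(n,l)}$, indexed
by $I_2=\N\times\N$. Part (2) of the proposition gives
\begin{equation}\label{eq:small}
\re c(\sigma_{(n,l)})\le\tfrac18\quad\text{on the complement of $\mathcal C$}.
\end{equation}
Part (1), together with the fact that $\mathcal C$ occurs in every model, gives
\begin{equation}\label{eq:contain}
\|\sigma_n'(f)\|\le\limsup_{l\to\infty}\|\sigma_{(n,l)}(f)\|
\qquad(f\in C_c(L)).
\end{equation}

Apply Lemma~\ref{lem:groupoid} with $I=I_0\sqcup I_1\sqcup I_2$, and put
$B=C^*_\red(G,\Sigma)$. The subfamilies indexed by $I_0\sqcup I_2$ and by $I_2$
give reductions of $G$ to closed invariant subsets. Call their reduced algebras
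$B_0$ and $B_2$. There are surjective restriction maps
\[
r\colon B\to B_0,\qquad q_0\colon B_0\to B_2,\qquad q=q_0\circ r.
\]

The operators $\sigma(g)$ are multipliers of $B$, and $W(\sigma)\in B$. The
restriction of $\sigma_\infty$ to $H$ is tempered. So $1$ is isolated in the
spectrum of $W(\sigma)$, and the projection $p$ onto the $H$-fixed vectors belongs
to $B$. The element $\re(p\sigma(t)p)$ has spectrum in $\Lambda$. Its spectral
projection $e$ for $[\frac15,\frac3{10}]$ therefore belongs to $B$ as well. The
projection $e$ equals $e_n$ on $\Hi_n$ for $n\in I_0\sqcup I_1$. It vanishes at
infinity and, by \eqref{eq:small}, on the models indexed by $I_2$. Let $\mathcal I$
be the ideal of $B$ generated by $e$. As $e_n\ne0$, it contains $\Comp_n$ for each
$n\in I_0\sqcup I_1$.

\begin{lemma}\label{lem:split}
The sequence $0\to\mathcal I\to B\xrightarrow{q}B_2\to0$ is exact, and is split by
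a $^*$-homomorphism.
\end{lemma}

\begin{proof}
Since $q(e)=0$, we have $\mathcal I\subseteq\ker q$. Let $\sigma'$ be the
representation obtained from $\sigma$ by replacing $\sigma(t)$ with
$\sigma(t)(1-2e)$. Then $\sigma'(g)-\sigma(g)\in\mathcal I$ for $g\in H$ and for
each free generator, and hence for all $g\in L$. The two representations agree on
$K$. It follows that $\sigma'(f)-\sigma(f)\in\mathcal I$ for $f$ supported on a
coset $gK$, and hence for all $f\in C_c(L)$. In particular, $\sigma'(f)\in B$.

Define
\[
s\bigl(q(\sigma(f))+x\bigr)=\sigma'(f)+x
\qquad\Bigl(f\in C_c(L),\ x\in\bigoplus_{i\in I_2}\Comp_i\Bigr).
\]
At infinity and on the models indexed by $I_2$, the right-hand side agrees with
$q(\sigma(f))+x$. On $\Hi_n$, for $n\in I_0\sqcup I_1$, it is $\sigma_n'(f)$. By
\eqref{eq:contain},
\[
\|\sigma_n'(f)\|\le\limsup_l\|\sigma_{(n,l)}(f)\|\le\|q(\sigma(f))+x\|.
\]
So $s$ is well defined, and extends to a $^*$-homomorphism $B_2\to B$ with
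$q\circ s=\mathrm{id}$. We have $b-s(q(b))\in\mathcal I$ when $b=\sigma(f)$ and
when $b$ lies in some $\Comp_i$, and therefore for all $b\in B$. Hence
$\ker q\subseteq\mathcal I$.
\end{proof}

\begin{lemma}\label{lem:corner}
There is an isomorphism $eBe\cong D$ that acts blockwise and carries
$e_n\Comp_ne_n$ onto $M_{d_n}(\C)$.
\end{lemma}

\begin{proof}
Let $v_n$ be the isometric part of $e_nJ_n$. It identifies $\C^{d_n}$ with the
range of $e_n$, and $\|v_n-J_n\|\to0$. Put
$\kappa(g)=\langle\pi_*(g)\zeta,\zeta\rangle$. By Proposition~\ref{prop:model}(1),
for each $f\in C_c(L)$,
\[
\Bigl\|v_n^*\sigma_n(f)v_n-\int_Lf(g)\kappa(g)\theta_n(g)\dd g\Bigr\|
\longrightarrow0.
\]
Each $\theta_n$ is constant on the cosets of $K$. So the integral is a finite
linear combination of the $\theta_n(g)$, with coefficients independent of $n$. Thus
conjugation by $(v_n)$ maps $eBe$ into $D$.

The image contains $\bigoplus_nM_{d_n}(\C)$. If $w$ is a word in the
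$s_j^{\pm1}$, then $\kappa=1$ on $wK$. Taking $f=1_{wK}$ shows that the image
contains $(\theta_n(w))_n$. So it is all of $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:twist}]
Put $\mathcal K=\bigoplus_{n\in I_1}\Comp_n$. This is an ideal of $B$ contained in
$\ker r$, so we may regard it as an ideal of $\Cone(r)$. We show that
\[
B'=\Cone\bigl(\mathcal K\to\Cone(r)\bigr)
\]
is a reduced groupoid algebra of the required kind, and that it is $KK$-equivalent
to $A$.

The groupoid $G\times[0,1)$, with its twist, has reduced algebra $C_0([0,1),B)$.
Let $X_0\subseteq X$ be the closed invariant set corresponding to $B_0$. Let $G_1$
be the reduction of $G\times[0,1)$ to the closed invariant set
\[
(X\times\{0\})\cup(X_0\times[0,1)).
\]
The reduced norm for $G_1$ is computed by the regular representations at these
units. So its reduced algebra is the image of $C_0([0,1),B)$ under
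$f\mapsto(f(0),r\circ f)$, which is $\Cone(r)$.

The set $O=\bigsqcup_{n\in I_1}(\Omega_n/\mu)\times\{0\}$ is open and invariant in
$G_1^0$, and it corresponds to the ideal $\mathcal K$. Let $G'$ be the reduction of
$G_1\times[0,1)$ to the open invariant set
\[
(O\times\{0\})\cup(G_1^0\times(0,1)).
\]
Its reduced algebra is the ideal $C_0([0,1),\mathcal K)+C_0((0,1),\Cone(r))$, which
is $B'$. The groupoid $G'$ is second countable, locally compact and Hausdorff. It
inherits a Haar system and a central extension by $\mu$. When $\F=\R$, it is
untwisted.

It remains to compute the $KK$-class of $B'$. By Lemma~\ref{lem:split}, the map
$q_0$ has kernel $r(\mathcal I)$ and is split by $r\circ s$. Hence there is a split
exact sequence
\[
0\to\Cone\bigl(\mathcal I\to r(\mathcal I)\bigr)\to\Cone(r)\to
\Cone(\mathrm{id}_{B_2})\to0.
\]
The quotient is contractible, so the inclusion is a $KK$-equivalence by \ref{C2}.

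The projections $e$ and $r(e)$ are full in $\mathcal I$ and $r(\mathcal I)$. By
Lemma~\ref{lem:corner}, the restriction of $r$ to the corresponding corners is the
coordinate projection of $D$ onto the algebra $\C1+c_0(I_0)$. This projection has
an obvious unital splitting. Its kernel is
\[
D_1=\{(\phi_n(x))_{n\in I_1}:x\in M_3(SA)\}+M,\qquad\text{where }
M=\bigoplus_{n\in I_1}M_{d_n}(\C).
\]
By \ref{C1}--\ref{C3}, the composite inclusion
\[
D_1\to\Cone\bigl(D\to\C1+c_0(I_0)\bigr)\to
\Cone\bigl(\mathcal I\to r(\mathcal I)\bigr)\to\Cone(r)
\]
is a $KK$-equivalence. It carries $M$ onto the full corner $e\mathcal Ke$ of
$\mathcal K$. So \ref{C1} and \ref{C3} show that $B'$ is $KK$-equivalent to
$\Cone(M\to D_1)$.

Finally, the maps $\phi_n$ for $n\in I_1$ are asymptotically multiplicative and
asymptotically isometric. So $D_1/M\cong M_3(SA)$, and these maps form a completely
positive contractive section. By \ref{C2}, $B'$ is $KK$-equivalent to $M_3(S^2A)$.
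By Bott periodicity, it is $KK$-equivalent to $A$.
\end{proof}

\begin{remark}
The isotropy of $G'$ does not depend on $A$: every isotropy group is trivial or
isomorphic to $L$. Since $L$ is not discrete, $G'$ is not \'etale. We have not
determined whether \'etale groupoids suffice in Theorem~\ref{thm:main}(3), or
whether the reduced algebra there can be replaced by the full one. Our proof uses
the non-discrete group $H$ in Lemma~\ref{lem:tempered}. That lemma makes the
modified representations $\pi_n'$ admissible, which is what lets us approximate
them by further models.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AW} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained
in any free action}, Ergodic Theory Dynam. Systems 33 (2013).
\bibitem{AF} V. Alekseev and M. Finn-Sell, \emph{Non-amenable principal groupoids
with weak containment}, Int. Math. Res. Not. (2018).
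\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition,
Cambridge University Press, 1998.
\bibitem{BGP1} A. Buss, L. F. Garcia and T. Pacheco, \emph{$B(H)$ is not a twisted
groupoid $C^*$-algebra}, arXiv:2603.21946.
\bibitem{BGP2} A. Buss, L. F. Garcia and T. Pacheco, \emph{Von Neumann algebras as
reduced twisted groupoid $C^*$-algebras}, arXiv:2609.10835.
\bibitem{BS} A. Buss and A. Sims, \emph{Opposite algebras of groupoid
$C^*$-algebras}, Israel J. Math. 244 (2021).
\bibitem{CS} J. Cuntz and G. Skandalis, \emph{Mapping cones and exact sequences in
$KK$-theory}, J. Operator Theory 15 (1986).
\bibitem{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe 12 (1963).
\bibitem{EP} R. Exel and E. Pardo, \emph{Self-similar graphs, a unified treatment
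of Katsura and Nekrashevych $C^*$-algebras}, Adv. Math. 306 (2017).
\bibitem{FN} A. Fig\`a-Talamanca and C. Nebbia, \emph{Harmonic analysis and
representation theory for groups acting on homogeneous trees}, London Math. Soc.
Lecture Note Series 162, Cambridge University Press, 1991.
\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to
the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).
\bibitem{IR} N. A. Ivanov and A. I. Raad, \emph{Every classifiable stably finite
$C^*$-algebra has an untwisted \'etale groupoid model}, arXiv:2611.16079.
\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press,
1997.
\bibitem{Ke} A. S. Kechris, \emph{Weak containment in the space of actions of a
free group}, Israel J. Math. 189 (2012).
\bibitem{Li} X. Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan
subalgebra}, Invent. Math. 219 (2020).
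\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs},
Combinatorica 8 (1988).
\bibitem{LS} A. Lubotzky and Y. Shalom, \emph{Finite representations in the unitary
dual and Ramanujan groups}, Contemp. Math. 347 (2004).
\bibitem{M1} M. Moradi, \emph{A simple purely-infinite $C^*$-algebra not
anti-isomorphic to itself}, arXiv:2612.33621.
\bibitem{M2} M. Moradi, \emph{A simple separable nuclear $C^*$-algebra not
isomorphic to its opposite}, arXiv:2612.37334.
\bibitem{Oz} N. Ozawa, \emph{Embeddings of matrix algebras into uniform Roe
algebras and quasi-local algebras}, preprint, 2023.
\bibitem{Ph} N. C. Phillips, \emph{Continuous-trace $C^*$-algebras not isomorphic
to their opposite algebras}, Internat. J. Math. 12 (2001).
\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the
universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math.
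J. 55 (1987).
\bibitem{Sk} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie
(d'apr\`es J. Cuntz)}, $K$-Theory 1 (1988).
\bibitem{Vo} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and
homotopy}, Duke Math. J. 62 (1991).
\end{thebibliography}
\end{document}
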